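\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Homogeneous algebras over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{char}

\begin{document}
\maketitle

\section*{Abstract}
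A finite dimensional algebra, not necessarily associative, is homogeneous if its automorphism group is transitive on its one-dimensional subspaces. Such algebras have been classified over finite fields, over algebraically closed fields, over $\R$ and over $\Q$. We classify them over every infinite field $F$, in every characteristic. Examples of dimension greater than one with nonzero product exist if and only if $F$ is formally real and Pythagorean (see Definition \ref{def:pyth}). In that case there are exactly three, of dimensions $3$, $6$ and $7$.

\section{Introduction}
An algebra $A$ over a field $F$ is \emph{homogeneous} if $\Aut(A)$ acts transitively on the one-dimensional subspaces of $A$. All algebras in this paper are finite dimensional, and no identities are assumed. We call $A$ \emph{nontrivial} if $\dim A>1$ and $A^2\neq0$. The subject arose from a problem on automorphisms of finite $p$-groups \cite{BRT}, and was taken up by Kostrikin in 1965 \cite{Ko}. Over finite fields it was settled by the work of Kostrikin, Shult \cite{Sh}, Gross \cite{Gr} and Ivanov \cite{Iv}: nontrivial examples occur only over the field with two elements, and they are the ones constructed by Kostrikin.

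The most familiar infinite example is $\R^3$ with the cross product. The imaginary octonions give a second one, and $\mathbb{C}^3$ with the conjugate of the cross product gives a third. We write $P_3(F)$, $P_7(F)$ and $P_6(F)$ for the analogous algebras over a formally real field $F$ (see Example \ref{ex:P}). The remaining part of the classification is the following.

\begin{prob}\label{prob}
Determine the nontrivial homogeneous algebras over an arbitrary infinite field.
\end{prob}

Djokovi\'c \cite{Dj} showed in 1973 that the three examples above are the only ones over $\R$. There are none over algebraically closed fields \cite{Sw1} and none over $\Q$ \cite{MS2}. Over general fields the classification has been carried out only in small dimensions \cite{Sw2,MS1,SM1,SM2}. Formally real Pythagorean fields already appear in the three-dimensional case, which is due to MacDougall and Sweet \cite{MS1}. In arbitrary dimension, it is known that a nontrivial homogeneous algebra over an infinite field is anticommutative \cite{DS}, and that it is the direct sum of the kernel and the image of each left multiplication \cite{SM2}. As far as we know, the dimension had not been bounded, and it was not known whether examples exist over infinite fields of positive characteristic. We solve Problem \ref{prob} in full.

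\begin{theorem}\label{thm:main}
Let $F$ be an infinite field. A nontrivial homogeneous algebra over $F$ exists if and only if $F$ is formally real and Pythagorean. Over such a field there are exactly three of them up to isomorphism, namely $P_3(F)$, $P_6(F)$ and $P_7(F)$.
\end{theorem}

Together with the finite case, this completes the classification over all fields. A formally real Pythagorean field has characteristic zero and contains the square root of every positive integer. So there are no nontrivial homogeneous algebras over infinite fields of positive characteristic, over $p$-adic fields, or over number fields and their finitely generated extensions.

Most of the work goes into finding a quadratic form preserved by a subgroup of finite index in $\Aut(A)$ (Theorem \ref{thm:quad}). The values of this form force $F$ to be formally real. We can then apply Djokovi\'c's theorem over a real closure and descend to $F$.

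To find the form we replace transitivity by the existence of a dense orbit for the Zariski closure, and then pass to a reductive quotient. Glasner and Gulko \cite{GG} use these two steps for sharply $2$-transitive linear groups. Our dimension estimates are of the kind used for prehomogeneous vector spaces by Sato and Kimura \cite{SK}. We do not use their classification, since our modules may be reducible and the characteristic is arbitrary. The extra information that makes the estimates effective is that the irreducible constituents are all conjugate, and that the product of $A$ relates three of them.

\section{Preliminaries}
\subsection{Homogeneous algebras}
We write $L_x$ for the operator $y\mapsto xy$ on an algebra.

\begin{defi}\label{def:pyth}
A field is \emph{Pythagorean} if every sum of squares is a square. It is \emph{formally real} if $-1$ is not a sum of squares.
\end{defi}

\begin{ex}\label{ex:P}
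Let $F$ be formally real. Consider the quaternion algebra and the octonion algebra over $F$ whose norms are sums of squares. We denote by $P_3(F)$ and $P_7(F)$ their subspaces of elements of trace zero, with half the commutator as product. Next let $C=F(\ii)$, where $\ii^2=-1$. We denote by $P_6(F)$ the $F$-space $C^3$ with the product
\[
xy=\overline{x\times y}.
\]
Here $\times$ is the usual $C$-bilinear cross product and the bar conjugates each coordinate. Each $P_n(F)$ carries the standard inner product $\langle\ ,\ \rangle$ of $F^n$.
\end{ex}

The following properties are elementary and well known over $\R$. Set $c_3=2$, $c_6=4$ and $c_7=6$.

\begin{lemma}\label{lem:P}
Let $F$ be formally real and Pythagorean, and let $P=P_n(F)$.
\begin{enumerate}[(a)]
\item For $x\in P$ we have $\tr(L_x^2)=-c_n\langle x,x\rangle$. For $y\in xP$ we have $\langle xy,xy\rangle=\langle x,x\rangle\langle y,y\rangle$.
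\item Let $n=6$, and let $e_1,e_2$ be unit vectors with $e_2\perp Ce_1$. Then some $C$-linear automorphism of $P$ sends the standard basis of $C^3$ to $e_1,e_2,e_1e_2$.
\item Let $n=6$. The maps $J\in\End_F(P)$ satisfying $(Jx)y=-J(xy)$ for all $x,y$ are exactly the multiplications by elements of $F\ii$.
\item $P$ is homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The form $\langle xy,z\rangle$ is alternating, so $L_x$ is skew. For $x\neq0$ the usual formula for a double cross product gives $L_x^2=-\langle x,x\rangle\pi$. Here $\pi$ is the orthogonal projection onto $(Fx)^\perp$ if $n=3,7$, and onto $(Cx)^\perp$ if $n=6$. Both assertions follow.

(b) The matrix $g$ with columns $e_1,e_2,\overline{e_1\times e_2}$ lies in $\SU_3$. Hence $gx\times gy=\bar g(x\times y)$, and $g$ is an automorphism.

(c) Taking $y=x$ gives $Jx\in Cx$ for all $x$. Since $J$ is additive, it is multiplication by a single $\alpha\in C$. The condition then says that $\bar\alpha=-\alpha$.

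(d) Every line contains a unit vector $e_1$, because $F$ is formally real and Pythagorean. For $n=6$ apply (b). For $n=3$ choose a unit vector $e_2\perp e_1$, and for $n=7$ choose in addition a unit vector $e_3\perp e_1,e_2,e_1e_2$. By the Cayley--Dickson doubling process \cite[Chapter 1]{SV}, any two such tuples are related by an automorphism of the quaternion or octonion algebra.
\end{proof}

\subsection{Real closed fields}

\begin{theorem}[Djokovi\'c \cite{Dj}]\label{thm:dj}
Every nontrivial homogeneous algebra over $\R$ is isomorphic to $P_3(\R)$, $P_6(\R)$ or $P_7(\R)$.
\end{theorem}

\begin{cor}\label{cor:rcf}
Let $A$ be a nontrivial algebra of dimension $n$ over a real closed field $R$, with a positive definite quadratic form $q$. Let $\mathfrak d$ be the space of derivations of $A$ that are skew for $q$. If $\mathfrak d x+Rx=A$ for some $x$, then $n\in\{3,6,7\}$ and $A\cong P_n(R)$.
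\end{cor}

\begin{proof}
For each $n$ this is a first order statement about $R$, so by Tarski's transfer principle we may take $R=\R$. The automorphisms preserving $q$ form a compact group with Lie algebra $\mathfrak d$. The orbit of $x$ is open and closed in the sphere through $x$, and this sphere is connected. Thus $A$ is homogeneous and Theorem \ref{thm:dj} applies.
\end{proof}

\subsection{Algebraic groups}
In this subsection groups are taken over an algebraically closed field of characteristic $p\geq0$, and modules are rational and finite dimensional. We refer to \cite{Bo} for the general theory.

\begin{lemma}\label{lem:zero}
Let $X$ and $Y$ be modules for a connected reductive group, with $X$ irreducible. If there is a nonzero homomorphism $X\otimes Y\to X$, then $0$ is a weight of $Y$.
\end{lemma}

\begin{proof}
Let $v\in X$ be a highest weight vector and $\xi\in X^*$ a lowest weight vector. Then $v\otimes\xi$ has weight $0$. Its translates under the negative Borel subgroup span $X\otimes\xi$, so it generates the module $X\otimes X^*$. The hypothesis gives a nonzero homomorphism $X\otimes X^*\to Y^*$, and this cannot kill $v\otimes\xi$.
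\end{proof}

We need the list of the smallest modules of a simple group $S$, regarded as modules for its simply connected cover. It can be read off from L\"ubeck's tables \cite{Lu} and Steinberg's tensor product theorem. A \emph{diagram automorphism} will always preserve root lengths.

\begin{theorem}\label{thm:small}
Let $U$ be a nontrivial irreducible module of dimension $u$ for a simple algebraic group $S$, with $\dim S\geq2u-2$. Up to a Frobenius twist and a diagram automorphism, $U$ is one of the following:
\begin{enumerate}[(i)]
\item the natural module of $\mathsf A_n$ $(n\geq1)$, $\mathsf B_n$ or $\mathsf C_n$ $(n\geq2)$, or $\mathsf D_n$ $(n\geq4)$, where for $\mathsf B_n$ and $p=2$ we mean the module of dimension $2n$;
\item the exterior square of the natural module of $\mathsf A_n$ $(n\geq3)$;
\item the spin module, of dimension $8$ or $16$, of $\mathsf B_3$ or $\mathsf B_4$ (also of $\mathsf C_3$ or $\mathsf C_4$ if $p=2$), or a half-spin module, of dimension $16$ or $32$, of $\mathsf D_5$ or $\mathsf D_6$;
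\item a module of dimension $6$ or $7$ for $\mathsf G_2$, $25$ or $26$ for $\mathsf F_4$, $27$ for $\mathsf E_6$, or $56$ for $\mathsf E_7$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:small}
Let $U_1,U_2,U_3$ be nontrivial irreducible modules for a simple group $S$, whose highest weights are conjugate under diagram automorphisms. Let $u$ be their dimension. Assume that there is a nonzero homomorphism $U_1\otimes U_2\to U_3$. Then
\[
u\geq3\qquad\text{and}\qquad\dim S\leq4(u-1).
\]
If moreover $S$ has type $\mathsf D_n$ with $n$ even and $\dim S\geq2u-2$, then $n=4$ and $u=8$, so $S$ preserves a nonzero quadratic form on $U_1$.
\end{cor}

\begin{proof}
If $\dim S<2u-2$ the inequalities are clear, since $\dim S\geq3$. Otherwise Theorem \ref{thm:small} applies, and we may remove the common Frobenius twist. In cases (ii)--(iv) the inequalities hold by inspection. The half-spin modules of $\mathsf D_6$ cannot occur, because their weights have coordinates $\pm\frac12$ and a sum of two such weights has integer coordinates. It remains to consider case (i).
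\begin{itemize}
\item For $\mathsf A_1$, for $\mathsf C_n$, for $\mathsf D_n$ with $n\geq5$, and for $\mathsf B_n$ with $p=2$, the three modules are isomorphic and have no zero weight. This contradicts Lemma \ref{lem:zero}.
\item For $\mathsf B_n$ with $p\neq2$, we obtain a nonzero $\SO_{2n+1}$-invariant trilinear form. Take a triple of vectors from an orthonormal basis. Some basis vector occurs in it an odd number of times, and some other basis vector does not occur, as $2n+1\geq5$. Changing the signs of these two shows that the form vanishes on the triple. This is a contradiction.
\item For $\mathsf A_n$ with $n\geq2$, Lemma \ref{lem:zero} forces $U_1\cong U_2\cong U_3^*$. So three weights of the natural module have sum zero, which gives $n=2$. Here $u=3$ and $\dim S=8$.
\item For $\mathsf D_4$ we have $u=8$ and $\dim S=28$. \qedhere
\end{itemize}
\end{proof}

\section{Proof of the theorem}
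From now on $F$ is an infinite field with algebraic closure $K$, and $A$ is a nontrivial homogeneous $F$-algebra of dimension $n$. Put $\Gamma=\Aut(A)$ and $V=A\otimes_FK$. Let $G$ be the identity component of the Zariski closure of $\Gamma$ in $\GL(V)$, and let $\Gamma_0=\Gamma\cap G$. Then $\Gamma_0$ is normal of finite index in $\Gamma$ and dense in $G$. In particular $G$ is defined over $F$ and acts on $V$ by algebra automorphisms.

\begin{theorem}\label{thm:quad}
We have $n\geq3$, and $G$ preserves a nonzero quadratic form on $V$.
\end{theorem}

If $F$ is imperfect, it is not clear in advance that $V$ is a semisimple $G$-module, so we work with a quotient. Let $W_1,\dots,W_k$ represent the isomorphism classes of composition factors of $V$. Put $W=W_1\oplus\dots\oplus W_k$, and let $H$ be the image of $G$ in $\GL(W)$. The connected group $H$ is reductive, since $W$ is a faithful semisimple module.

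By a \emph{symmetry} we mean a semilinear bijection of $W$ that normalizes $H$. A symmetry permutes the summands $W_i$. It is the composite of a linear map and a field automorphism applied to coordinates. So conjugation by it preserves closed subgroups and their dimensions, and induces isomorphisms of root data. We call a triple $(i,j,l)$ \emph{linked} if there is a nonzero $H$-homomorphism $W_i\otimes W_j\to W_l$. Symmetries send linked triples to linked triples.

\begin{prop}\label{prop:red}
\leavevmode
\begin{enumerate}[(a)]
\item For every nonzero $x\in A$, the orbit $G[x]$ is dense in $\PP(V)$.
\item $W$ is a quotient of $V$. Hence $K^\times H$ has a dense orbit on $W$, and on every sum of some of the $W_i$.
\item The symmetries permute $W_1,\dots,W_k$ transitively.
\item No $W_i$ is the trivial module.
\item Every index $l$ is the last entry of a linked triple.
\end{enumerate}
\end{prop}

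\begin{proof}
(a) As $F$ is infinite, $\Gamma[x]=\PP(A)$ is dense in the irreducible variety $\PP(V)$. It is a finite union of translates of $\Gamma_0[x]$, so $\Gamma_0[x]$ is dense too.

(b) The $F\Gamma$-module $A$ is irreducible. By Clifford's theorem, the $F$-algebra $B\subseteq\End_F(A)$ spanned by $\Gamma_0$ is semisimple, and $\Gamma$ permutes its simple factors transitively. Let $E$ be the center of $B$. On a simple $B\otimes_FK$-module, $E$ acts through an $F$-algebra homomorphism $\tau:E\to K$. For each $\tau$ the algebra $B\otimes_{E,\tau}K$ is a matrix algebra over $K$, so there is exactly one such module $W_\tau$. The module $A\otimes_{E,\tau}K$ is a nonzero quotient of $V$ and a sum of copies of $W_\tau$. Since $\Gamma_0$ is dense in $G$, it follows that the $W_\tau$ are exactly the $W_i$, and that each is a quotient of $V$. They are simple and pairwise nonisomorphic, so their sum is a quotient of $V$.

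(c) Let $\gamma\in\Gamma$ and $\sigma\in\Aut(K/F)$. The semilinear map $s=\gamma\otimes\sigma$ of $V$ normalizes $\Gamma_0$, hence $G$. If $V/N\cong W_\tau$, then $V/sN\cong W_{\tau'}$ with $\tau'(e)=\sigma(\tau(\gamma^{-1}e\gamma))$. Thus $s$ induces $\sigma$-semilinear bijections $W_\tau\to W_{\tau'}$ that intertwine $g$ with $sgs^{-1}$ for all $g\in G$. Their sum is a symmetry. Now $\Gamma$ is transitive on the field factors of $E$, and $\Aut(K/F)$ is transitive on the $F$-embeddings of each factor in $K$.

(d) Otherwise all $W_i$ are trivial by (c), so $\Gamma_0$ fixes a nonzero vector of $V$, and hence one of $A$. Its fixed space in $A$ is $\Gamma$-invariant, so $\Gamma_0=1$. This contradicts (a), since $n>1$.

(e) Let $0=V_0\subset V_1\subset\cdots$ be a composition series of $V$. Choose $a$ minimal with $V_aV\neq0$, then $b$ minimal with $V_aV_b\neq0$, and then $c$ minimal with $V_aV_b\subseteq V_c$. The product induces a nonzero homomorphism
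\[
(V_a/V_{a-1})\otimes(V_b/V_{b-1})\to V_c/V_{c-1}.
\]
So a linked triple exists, and (c) gives the assertion.
\end{proof}

We distinguish two cases, according to whether $0$ is a weight of $W$.

\begin{prop}\label{prop:zero}
If $0$ is a weight of $W$, then $\dim W\geq3$ and $H$ preserves a nonzero quadratic form on $W$.
\end{prop}

\begin{proof}
By \cite[Theorem 18.2]{Bo}, $G$ has a maximal torus defined over $F$. Its fixed space in $V$ is nonzero and defined over $F$, so it contains a nonzero $x\in A$. Let $T$ be the image of this torus in $H$, and let $v$ be the image of $x$ in $W$. Then $T$ is a maximal torus of $H$ fixing $v$. By Proposition \ref{prop:red}(a), $v\neq0$ and the orbit $H[v]$ is dense, hence open, in $\PP(W)$.

We claim that $\dim W^{T'}=1$ for every subtorus $T'\subseteq T$ with $C_H(T')=T$. Let $M$ be the stabilizer of $[v]$, and suppose that $T'$ fixes $h[v]$. Then $h^{-1}T'h\subseteq M$. Since $T$ is a maximal torus of $M$, we may multiply $h$ on the right by an element of $M$ to arrange that $h^{-1}T'h\subseteq T$. Now $hTh^{-1}$ centralizes $T'$, so $h\in N_H(T)$. Therefore $T'$ has only finitely many fixed points in $H[v]$. The set $H[v]\cap\PP(W^{T'})$ is thus finite, nonempty and open in $\PP(W^{T'})$, which proves the claim.

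In particular $W^T=Kv$. By symmetry every $W_i$ has a zero weight, so $k=1$. Let $\lambda\neq0$ be the highest weight of $W$, and let $T'=(\ker\lambda)^0$. Then $\dim W^{T'}\geq2$, so $C_H(T')\neq T$. Hence some root $\alpha$ is trivial on $T'$, that is, $\lambda$ is a rational multiple of $\alpha$. The reflection in $\alpha$ sends $\lambda$ to $-\lambda$. It follows that $\dim W\geq3$ and $W\cong W^*$. Let $b$ be a nondegenerate invariant bilinear form on $W$. It is nondegenerate on $W^T$, so $b(v,v)\neq0$. The form $y\mapsto b(y,y)$ is as required.
\end{proof}

\begin{prop}\label{prop:nozero}
If $0$ is not a weight of $W$, then $\dim W\geq3$ and $H$ preserves a nonzero quadratic form on $W$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:zero}, every linked triple $(i,j,l)$ has $l\notin\{i,j\}$. Fix one such triple. We refer to $W_i,W_j,W_l$ as its three \emph{positions}, even if $i=j$. Let $W'$ be the sum of the distinct modules among them, and let $w$ be the common dimension of $W_1,\dots,W_k$.

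\smallskip\noindent\emph{Step 1: the center.}
Let $Z$ be the connected center of $H$, acting on $W_m$ by the character $\chi_m$. These characters span $X(Z)\otimes\R$ and are permuted transitively by the symmetries. So the symmetries act on $X(Z)\otimes\R$ through a finite group, and for an invariant inner product all $\chi_m$ have the same length. For a linked triple we have $\chi_l=\chi_i+\chi_j$. If $Z\neq1$, it follows that $\chi_i$ and $\chi_j$ form an angle of $120^\circ$, and that each forms an angle of $60^\circ$ with $\chi_l$. In particular, $i=j$ implies $Z=1$.

Suppose that $H=Z$. Then $w=1$; let $x_m$ be a coordinate on $W_m$. Choose a linked triple $(i',j',i)$. Both $x_l/(x_ix_j)$ and $x_i/(x_{i'}x_{j'})$ are $H$-invariant of degree $-1$. Their ratio is $K^\times H$-invariant, and it is nonconstant because $i\notin\{l,i',j'\}$. This contradicts the existence of a dense orbit. So $H$ has at least one simple factor.

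\smallskip\noindent\emph{Step 2: the simple factors.}
For a simple factor $S$ of $H$, the module $W_m$ is a sum of copies of one irreducible $S$-module $U_{S,m}$. As a module for the derived group, $W_m$ is the tensor product of the $U_{S,m}$. We say that $S$ \emph{acts on} $W_m$ if $U_{S,m}$ is nontrivial. For every $S$ there is a nonzero homomorphism $U_{S,i}\otimes U_{S,j}\to U_{S,l}$. Consequently a factor that acts on one of the three positions acts on at least two.

Let $\cO$ be an orbit of the symmetries on the set of simple factors. Let $r_\cO\geq1$ be the number of its members that act on $W_m$, let $d_\cO$ be the sum of their dimensions, and put $w_\cO=\prod_{S\in\cO}\dim U_{S,m}$. These numbers do not depend on $m$, and $w=\prod_\cO w_\cO$.

Suppose that $r=r_\cO\geq2$. Let $u\geq2$ be the least dimension of a nontrivial $U_{S,m}$ with $S\in\cO$. The members of $\cO$ all have the same dimension, which is at most $u^2-1$. Also $w_\cO\geq u^r\geq4$. Hence
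\begin{equation}\label{eq:many}
d_\cO\leq r(u^2-1)\leq2(u^r-1)\leq2(w_\cO-1).
\end{equation}
If $d_\cO=2(w_\cO-1)$, then $r=2$ and both tensor factors have dimension $u$.

Suppose that $r_\cO=1$. Any two sets of at least two positions meet, so one and the same $S\in\cO$ acts on all three positions. A symmetry carrying one position to another must normalize $S$. After composing it with an element of $S$, we may assume that it preserves a given Borel subgroup and maximal torus of $S$. Thus the highest weights of $U_{S,i},U_{S,j},U_{S,l}$ are conjugate under diagram automorphisms. By Corollary \ref{cor:small},
\begin{equation}\label{eq:one}
w_\cO\geq3\qquad\text{and}\qquad d_\cO\leq4(w_\cO-1).
\end{equation}

\smallskip\noindent\emph{Step 3: there is only one orbit $\cO$.}
The image of $K^\times H$ in $\GL(W')$ has a dense orbit, so its dimension is at least $\dim W'$. If $i=j$, then $Z=1$ and every factor acting on $W_l$ acts on $W_i$. Thus $2w\leq1+\sum d_\cO$, and
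\begin{equation}\label{eq:two}
2(w-1)<\sum_\cO d_\cO.
\end{equation}
If $i\neq j$, the image of $K^\times Z$ has dimension at most $3$. At most $3r_\cO/2$ members of $\cO$ act on $W'$, and exactly one does if $r_\cO=1$. Thus
\begin{equation}\label{eq:three}
3(w-1)\leq\sum_{r_\cO=1}d_\cO+\frac32\sum_{r_\cO\geq2}d_\cO.
\end{equation}
Put $a_\cO=w_\cO-1\geq2$. In either case, \eqref{eq:many} and \eqref{eq:one} give $w-1<2\sum a_\cO$. On the other hand, $aa'\geq a+a'$ whenever $a,a'\geq2$. If there were at least two orbits, we would get
\[
w-1=\prod_\cO(1+a_\cO)-1\geq\sum_\cO a_\cO+\sum_{\{\cO,\cO'\}}a_\cO a_{\cO'}\geq2\sum_\cO a_\cO,
\]
where $\{\cO,\cO'\}$ runs over pairs of distinct orbits. So there is just one orbit $\cO$, and $w=w_\cO$.

\smallskip\noindent\emph{Step 4: $r_\cO=1$.}
Assume that $r_\cO\geq2$. Then \eqref{eq:many} contradicts \eqref{eq:two}, so $i\neq j$ and all the estimates leading to \eqref{eq:many} and \eqref{eq:three} are equalities. Each position is therefore a tensor product of two modules of dimension $u\geq2$. Exactly three factors act on $W'$, one for each pair of positions. Since the triple is linked, these factors have $u$-dimensional modules $X_1,X_2,X_3$, one each, such that
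\[
W_i\cong\Hom(X_2,X_1),\qquad W_j\cong\Hom(X_3,X_2),\qquad W_l\cong\Hom(X_3,X_1)
\]
as modules for the derived group. The rational function
\[
(a,b,c)\longmapsto\frac{\bigl(\tr(c^{-1}ab)\bigr)^u}{\det(c^{-1}ab)}
\]
on $W'$ is nonconstant. It is invariant under the derived group and under scaling each of $a,b,c$ separately, hence under $K^\times H$. This contradicts Proposition \ref{prop:red}(b).

So each $W_m$ is acted on by exactly one simple factor. Let $S$ be the factor acting on our triple. By \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three},
\begin{equation}\label{eq:S}
w\geq3\qquad\text{and}\qquad2(w-1)\leq\dim S\leq4(w-1).
\end{equation}

\smallskip\noindent\emph{Step 5: $Z=1$.}
Let $I$ be the set of indices $m$ such that $S$ acts on $W_m$. The dense orbit on $\bigoplus_{m\in I}W_m$ gives $|I|w\leq\dim S+|I|$. Hence $|I|\leq4$ by \eqref{eq:S}. Step 2 applies to every linked triple, so a linked triple whose last entry is in $I$ has all its entries in $I$.

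Assume that $Z\neq1$. By Proposition \ref{prop:red}(e) and Step 1, $\chi_i$ is the sum of two distinct characters indexed by $I$, each at an angle of $60^\circ$ to $\chi_i$. Neither of them is $\chi_i$ or $\chi_j$. So $I=\{i,j,l,m\}$ for a fourth index $m$, and $\chi_i=\chi_l+\chi_m$. The same argument gives $\chi_j=\chi_l+\chi_m$. This is impossible, as $\chi_i\neq\chi_j$.

\smallskip\noindent\emph{Step 6: the form.}
Now $H$ and $S$ have the same image in $\GL(W_i\oplus W_l)$. Thus $W_i$ and $W_l$ are nonisomorphic irreducible $S$-modules, and their highest weights differ by a nontrivial diagram automorphism. In types $\mathsf A$, $\mathsf E_6$, and $\mathsf D$ of odd rank, this means that $W_l\cong W_i^*$. The pairing between them is then an invariant quadratic form on $W_i\oplus W_l$. In type $\mathsf D$ of even rank, \eqref{eq:S} and Corollary \ref{cor:small} give an invariant quadratic form on $W_i$. In either case the form is nonzero, and we pull it back to $W$.
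\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Apply Proposition \ref{prop:zero} or Proposition \ref{prop:nozero}, and pull the form back along the surjection $V\to W$.
\end{proof}

The quadratic form restricts the field.

\begin{prop}\label{prop:field}
The field $F$ is formally real and Pythagorean. Moreover, $G$ preserves a quadratic form $q$ which, in a suitable basis of $A$, is the sum of the squares of the $n$ coordinates.
\end{prop}

\begin{proof}
The ratio of two nonzero $G$-invariant quadratic forms is constant on the dense orbit in $\PP(V)$. So by Theorem \ref{thm:quad} the space of invariant quadratic forms has dimension one. It is the fixed space of $\Gamma_0$, so it is spanned by a form $q$ defined over $F$. The group $\Gamma$ multiplies $q$ by the elements of a finite, hence cyclic, subgroup $\mu\leq F^\times$. Scale $q$ so that $q(e)=1$ for some $e\in A$. By homogeneity,
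\[
q(x)\in\mu F^{\times2}\qquad\text{for every nonzero }x\in A.
\]
In particular $q$ is anisotropic on $A$.

Suppose that $\Char F=2$. Then $\mu$ has odd order, so all values of $q$ are squares. Since $n\geq3$, there are independent vectors $x,y$ that are orthogonal for the polar form. Writing $q(x)=a^2$ and $q(y)=b^2$, we get $q(bx+ay)=0$, a contradiction.

So $\Char F\neq2$, and we can extend $e$ to an orthogonal basis. The nonzero values of $q$ lie in at most two square classes, and $n\geq3$. Hence two basis vectors have values in the same class. By anisotropy, $-1$ is not a square in $F$. It follows that $4\nmid|\mu|$, so $\mu\subseteq\pm F^{\times2}$. We may therefore rescale the other basis vectors so that all diagonal coefficients are $\pm1$. Since $q(e)=1$ and $q$ is anisotropic, they are all $1$.

For $(a,b)\neq(0,0)$, the element $a^2+b^2$ is a nonzero value of $q$, so it equals $\pm c^2$ for some $c$. The minus sign would give $a^2+b^2+c^2=0$, contrary to anisotropy. Thus $F$ is Pythagorean. As $-1$ is not a square, it is not a sum of squares.
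\end{proof}

It remains to identify the algebra.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:P}(d), the three algebras are homogeneous over every formally real Pythagorean field. They are nontrivial and have different dimensions.

Conversely, let $A$ be a nontrivial homogeneous algebra over $F$. By Proposition \ref{prop:field}, $F$ is formally real and Pythagorean. Let $R$ be a real closure of $F$, so that $q$ is positive definite on $A\otimes_FR$. The Lie algebra $\mathfrak g$ of $G$ is defined over $F$ and consists of derivations that are skew for $q$. Since the characteristic is zero, Proposition \ref{prop:red}(a) gives $\mathfrak gx+Kx=V$ for nonzero $x\in A$. By Corollary \ref{cor:rcf} we have $n\in\{3,6,7\}$, and we may identify $A\otimes_FR$ with $P_n(R)$.

By Lemma \ref{lem:P}(a), $\langle x,x\rangle=-\tr(L_x^2)/c_n$. So the inner product is $F$-valued on $A$ and is $\Gamma$-invariant. The values $\langle x,x\rangle$ for nonzero $x\in A$ therefore lie in a single square class of $F$. Choose a nonzero $x\in A$ and a nonzero $y\in xA$. The identity $\langle xy,xy\rangle=\langle x,x\rangle\langle y,y\rangle$ shows that this class is trivial. Hence every line of $A$ contains a unit vector, and $A$ has an orthonormal basis.

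Let $n=3$ or $n=7$. Define a product on $F\oplus A$ by
\[
(\alpha+x)(\beta+y)=\bigl(\alpha\beta-\langle x,y\rangle\bigr)+(\alpha y+\beta x+xy).
\]
This is a composition algebra, because it becomes one over $R$. Its norm $\alpha^2+\langle x,x\rangle$ is a sum of $n+1$ squares. Composition algebras with isometric norms are isomorphic \cite[Theorem 1.7.1]{SV}. Since $A$ is the subspace of trace zero, with half the commutator as product, we get $A\cong P_n(F)$.

Finally let $n=6$, so that $A\subseteq R(\ii)^3$. The condition in Lemma \ref{lem:P}(c) is a system of linear equations over $F$ in the entries of $J$, taken in a basis of $A$. Hence there is $t\in R^\times$ such that multiplication by $t\ii$ preserves $A$. For a unit vector $x\in A$ we have $t^2=\langle t\ii x,t\ii x\rangle\in F^{\times2}$, so $t\in F$. Thus $A$ is a vector space over $F(\ii)$. Choose unit vectors $e_1,e_2\in A$ with $e_2\perp e_1,\ii e_1$. By Lemma \ref{lem:P}(b), some $R(\ii)$-linear automorphism of $P_6(R)$ sends the standard basis to $e_1,e_2,e_1e_2$. It maps $P_6(F)=F(\ii)^3$ into $A$, and hence onto $A$ by dimension. So $A\cong P_6(F)$.
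\end{proof}

\begin{thebibliography}{99}

\bibitem{BRT} J. Boen, O. Rothaus and J. Thompson, \emph{Further results on $p$-automorphic $p$-groups}, Pacific J. Math. \textbf{12} (1962).

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Dj} D. \v Z. Djokovi\'c, \emph{Real homogeneous algebras}, Proc. Amer. Math. Soc. \textbf{41} (1973).

\bibitem{DS} D. \v Z. Djokovi\'c and L. G. Sweet, \emph{Infinite homogeneous algebras are anticommutative}, Proc. Amer. Math. Soc. \textbf{127} (1999).

\bibitem{GG} Y. Glasner and D. D. Gulko, \emph{Sharply $2$-transitive linear groups}, Int. Math. Res. Not. IMRN (2014).

\bibitem{Gr} F. Gross, \emph{Finite automorphic algebras over $GF(2)$}, Proc. Amer. Math. Soc. \textbf{31} (1972).

\bibitem{Iv} D. N. Ivanov, \emph{On homogeneous algebras over $GF(2)$}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982).

\bibitem{Ko} A. I. Kostrikin, \emph{On homogeneous algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965).

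\bibitem{Lu} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001).

\bibitem{MS1} J. A. MacDougall and L. G. Sweet, \emph{Three dimensional homogeneous algebras}, Pacific J. Math. \textbf{74} (1978).

\bibitem{MS2} J. A. MacDougall and L. G. Sweet, \emph{Rational homogeneous algebras}, Canad. Math. Bull. \textbf{55} (2012).

\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977).

\bibitem{Sh} E. E. Shult, \emph{On the triviality of finite automorphic algebras}, Illinois J. Math. \textbf{13} (1969).

\bibitem{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, 2000.

\bibitem{Sw1} L. G. Sweet, \emph{On the triviality of homogeneous algebras over an algebraically closed field}, Proc. Amer. Math. Soc. \textbf{48} (1975).

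\bibitem{Sw2} L. G. Sweet, \emph{On homogeneous algebras}, Pacific J. Math. \textbf{59} (1975).

\bibitem{SM1} L. G. Sweet and J. A. MacDougall, \emph{Four-dimensional homogeneous algebras}, Pacific J. Math. \textbf{129} (1987).

\bibitem{SM2} L. G. Sweet and J. A. MacDougall, \emph{A decomposition theorem for homogeneous algebras}, J. Austral. Math. Soc. \textbf{72} (2002).

\end{thebibliography}
\end{document}
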